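# Chord diagrams with a given number of crossings: asymptotic enumeration and connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic number of chord diagrams, and of connected chord diagrams, with $n$ chords and $m$ crossings, for every $m=m(n)$. The first number was known only for $m$ below $(2/\pi^2)n\log n$. The formula for the second is a counterpart of the Bender–Canfield–McKay formula for connected graphs. Together they give, up to a factor $1+o(1)$, the probability that a random diagram with $m$ crossings is connected. Its limit rises continuously from $0$ to $1$ as $m/n^2$ goes from $0$ to $1/2$. For each $k\ge2$ we also show that $m=n^{1+1/k}$ is the threshold for the second largest component to have fewer than $k$ chords. These results answer questions of Acan and Pittel and correct two of their conjectures. The proofs use the first critical point of a partial theta function, the free infinite divisibility of the $q$-Gaussian law, and a local limit theorem that is uniform in the weight given to a crossing.

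*Keywords:* chord diagram, crossing, connectedness, asymptotic enumeration, local limit theorem

## 1. Introduction

Take $2n$ points on a circle, numbered clockwise, and join them in pairs. The result is a *chord diagram* with $n$ chords. Its *intersection graph* has a vertex for each chord and an edge for each pair of crossing chords. The *components* of the diagram are those of this graph. Let $T_{n,m}$ be the number of diagrams with $n$ chords and $m$ crossings, and let $C_{n,m}$ be the number of connected ones.

These numbers also occur outside combinatorics. The polynomials $T_n(q)=\sum_mT_{n,m}q^m$ are the even moments of the $q$-Gaussian law, which describes the spectrum of the double-scaled SYK model [8]. The polynomials $C_n(q)=\sum_mC_{n,m}q^m$ are the free cumulants of that law (Lehner [14]).

Touchard [20] and Riordan [18] expressed $T_{n,m}$ as an alternating sum. Its terms cancel heavily, and asymptotic information has been limited to special ranges. Flajolet and Noy [12] proved that the number of crossings in a uniformly random diagram is asymptotically normal, with mean close to $n^2/6$, and Paguyo [16] gave a rate of convergence. Pilaud and Rué [17] treated fixed $m$. Acan and Pittel [2] proved that

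$$
T_{n,m}\sim \mathrm{Cat}_n\binom{n+m-1}{n-1}\,\Pi\Big(\frac m{m+n}\Big)^3,\qquad \Pi(q):=\prod_{j\ge1}(1-q^j),\tag{1.1}
$$

for $m\le(2/\pi^2-\varepsilon)n\log n$ and slightly beyond; here $\mathrm{Cat}_n$ is the Catalan number. They regarded even the extension to all $m=\Theta(n\log n)$ as a hard open problem.

Less is known about connected diagrams. Stein and Everett [19] showed that they make up a fraction tending to $1/e$ of all diagrams. Dulucq and Penaud [10] found that $C_{n,n-1}=\frac1{2n-1}\binom{3n-3}{n-1}$, and Acan [1] computed $C_{n,n}$. We know of no asymptotic formula for $C_{n,m}$ when $m-n\to\infty$. For ordinary graphs, such a formula covering all edge counts is due to Bender, Canfield and McKay [6].

Acan and Pittel proposed the uniformly random diagram with $m$ crossings as an analogue of $G(n,m)$, and studied its largest component for $m=O(n\log n)$. They asked for its connectedness threshold. They also conjectured that the second largest component becomes bounded at $m\approx n^{3/2}$, and that $C_{n,m}=\Theta\big(n^{m-n}\binom{3n}{n}\big)$ for $m-n=O(n^\varepsilon)$.

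We solve both enumeration problems for all $m$. Theorem 5.1 is a single formula for $T_{n,m}$, valid whenever $m$ and $\binom n2-m$ tend to infinity. It shows that (1.1) stays true for $m=o(n^{3/2})$ and fails when $m$ has order $n^{3/2}$. Our main result, Theorem 6.2, says that

$$
\frac{C_{n,m}}{T_{n,m}}\sim A\Big(\frac mn\Big)\exp\Big[-nI\Big(\frac mn\Big)-B\Big(\frac m{n^2}\Big)\Big]\qquad\text{whenever } m-n\to\infty,
$$

with explicit functions $A$, $B$ and $I$. The remaining case is covered by Theorem 5.3, which gives $C_{n,n-1+k}\sim C_{n,n-1}(2n/3)^k/k!$ for $k=o(\sqrt n)$. So the conjectured order of $C_{n,m}$ is right only for bounded $m-n$.

In particular, for $n^{3/2}\ll m\ll n^2$ the diagram is connected with probability asymptotic to $\exp(\pi^2/4-n^2/(2m))$. For quadratic $m$,

$$
\frac m{n^2}\to\frac{\cot\theta}{2\theta}-\frac{\cot^2\theta}2\quad\Longrightarrow\quad \frac{C_{n,m}}{T_{n,m}}\to\exp\Big(-\frac{2\theta}{\sin2\theta}\Big).
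$$

Here $\theta\in(0,\pi/2)$ corresponds to $\lim m/n^2<1/6$, and imaginary $\theta$ to $\lim m/n^2>1/6$. At $\theta=0$ we get the constant of Stein and Everett. Finally, Theorem 6.4 shows that the second largest component is bounded as soon as $m\ge n^{1+\varepsilon}$. At $m\approx n^{3/2}$ it shrinks to a single chord.

The proofs first estimate $T_n(q)$ and $C_n(q)$ for real $q=q(n)$, and then extract coefficients. For $T_n(q)$ we apply Laplace's method to an integral of the kind used in [12]. Related saddle point computations for $q\to1$ are familiar in physics [7, 8]. For $C_n(q)$ we use the theorem of Anshelevich, Belinschi, Bożejko and Lehner [4] that the $q$-Gaussian law is freely infinitely divisible. The function $g$ of Section 3, and the curve on which it is real, come from their paper. We need in addition that its first critical point is nondegenerate, and we need uniform control as $q\to0$ and $q\to1$.

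Extracting coefficients by tilting and a local limit theorem is classical [5]. The difficulty here is to bound the characteristic function at all scales of $q$ while keeping the diagram connected. We do this by finding many independent changes to the diagram that preserve connectedness.

Sections 2 and 3 treat $T_n(q)$ and $C_n(q)$, and Section 4 proves the local limit theorem. Sections 5 and 6 contain the enumeration formulas and their consequences. Some open problems close the paper.

## 2. The crossing polynomial

Throughout, $q=e^{-t}$, $J(j)=\binom{j+1}2$, $N=n+\frac12$, and $\ell(t)=-\log(1-e^{-t})$ for $t>0$. The letters $c,K$ denote positive constants that may change from line to line, and $t_0$ is any fixed positive number. Limits are taken as $n\to\infty$, and "whp" means with probability tending to $1$.

The parameters $m$ and $t$ are arbitrary functions of $n$, so all our estimates are uniform. In proofs we may pass to a subsequence along which $t$, $nt$, $m/n$ and similar quantities have finite or infinite limits.

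We use the standard encoding of diagrams by labeled paths [11]. Read the points in order, stepping up when a chord opens and down when one closes. The resulting Dyck path is the contour of a plane forest with $n$ vertices. Let $d(v)$ be the depth of a vertex $v$, roots having depth $0$.

Just before the down step that leaves $v$, there are $d(v)+1$ open chords. Let $x_v$ count those opened later than the chord being closed. Diagrams correspond bijectively to forests with labels $0\le x_v\le d(v)$, and the number of crossings is $X=\sum_vx_v$. Thus

$$
T_n(q)=\sum_{\text{forests}}\ \prod_v\big(1+q+\dots+q^{d(v)}\big).\tag{2.1}
$$

The Touchard–Riordan formula reads

$$
(1-q)^nT_n(q)=\sum_{j=0}^n(-1)^j\Big[\binom{2n}{n-j}-\binom{2n}{n-j-1}\Big]q^{J(j)}=\sum_{j=-n}^n(-1)^j\binom{2n}{n-j}q^{J(j)}.\tag{2.2}
$$

Put $b(t)=e^{t/8}\,\Pi(e^{-4\pi^2/t})^3$ for $t>0$, and $b(t)=e^{t/8}$ for $t\le0$. Jacobi's identity and the transformation law of Dedekind's eta function give, for $t>0$,

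$$
\sum_{j\ge0}(-1)^j(2j+1)q^{J(j)}=\Pi(q)^3=(2\pi/t)^{3/2}e^{-\pi^2/(2t)}\,b(t).\tag{2.3}
$$

For real $\lambda$, let $\theta$ be the root of

$$2\theta\tan\theta=\lambda$$

that lies in $[0,\pi/2)$ if $\lambda\ge0$, and on the positive imaginary axis if $\lambda<0$. Define

$$
\Lambda=\frac{2\theta}{\sin2\theta},\qquad \psi=1-\theta\cot\theta-\log\Lambda,\qquad a=\Big(\frac{2\theta\cot\theta}{1+\Lambda}\Big)^{1/2},\qquad \alpha=\frac{\cot\theta}{2\theta}-\frac{\cot^2\theta}2 .
$$

These are real analytic functions of $\lambda\in\mathbb R$. Note that $\theta\cot\theta=2\theta^2/\lambda$ and $\Lambda=\lambda/(2\sin^2\theta)=\lambda/2+\theta\cot\theta$.

As $\lambda\to+\infty$, the root $\theta=\pi/2-\pi/\lambda+O(\lambda^{-2})$ is analytic in $1/\lambda$, so $\alpha\sim1/\lambda$ and $a\sim\sqrt2\,\pi/\lambda$. As $\lambda\to-\infty$, the difference $|\theta|-|\lambda|/2$ and its derivative are exponentially small, so $\alpha\to1/2$, $\Lambda\to0$ and $a\sim|\lambda|^{1/2}$. Finally, set

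$$
\Phi_n(t)=n\log\frac t{1-e^{-t}}+N\psi(Nt).
$$

**Lemma 2.1.** *Uniformly for $t\in\mathbb R$,*

$$T_n(e^{-t})\sim(2n-1)!!\;a(Nt)\,b(t)\,e^{\Phi_n(t)}.$$

*Proof.* For $t=0$ this is an equality. Otherwise put $\lambda=Nt$ and $\vartheta=|\theta|$. Let $f=\sin$ if $t>0$ and $f=\sinh$ if $t<0$. Consider

$$H(x)=2N\log f(x)-2x^2/|t|$$

on $(0,\pi)$ or $(0,\infty)$, respectively. It is concave, with $-H''=4/|t|+2N/f^2$, and its maximum is at $\vartheta$. Since $f(\vartheta)^2=|\lambda|/(2\Lambda)$,

$$
\omega^{-2}:=-H''(\vartheta)=4(1+\Lambda)/|t|,\qquad e^{H(\vartheta)}=\big(|\lambda|/(2e)\big)^Ne^{N\psi(\lambda)}.
$$

By Stirling's formula, the lemma is therefore equivalent to

$$
4^{-n}|1-q|^nT_n(q)\sim\frac{4\vartheta\,b(t)}{|\lambda|\sqrt{1+\Lambda}}\,e^{H(\vartheta)}.\tag{2.4}
$$

We also note that

$$
H(\vartheta)=-\frac{\pi^2}{2t}+\frac{\pi^2}{Nt^2}+O(N\lambda^{-3})\qquad(\lambda\to+\infty).\tag{2.5}
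$$

Suppose first that $t\ge t_0$. The bracket in (2.2) equals $\frac{2j+1}{n+j+1}\binom{2n}{n-j}$. After division by $\mathrm{Cat}_n$ it is at most $2j+1$ and tends to $2j+1$. Hence $(1-q)^nT_n(q)\sim\mathrm{Cat}_n\Pi(q)^3$, which is (2.4) by (2.3) and (2.5).

It remains to treat $t\to0$ and $t\le-t_0$. Write $q^{J(j)}=e^{t/8}e^{-t(2j+1)^2/8}$, and express the last factor as a Gaussian integral. The binomial theorem turns (2.2) into

$$
\begin{aligned}
4^{-n}|1-q|^nT_n(q)&=e^{t/8}\sqrt{\frac2{\pi|t|}}\int_{\mathbb R}e^{-2x^2/|t|}f'(x)f(x)^{2n}\,dx\\
&=e^{t/8}\sqrt{\frac2{\pi|t|}}\;\frac4{|\lambda|}\int_0^\infty x\,e^{-2x^2/|t|}f(x)^{2n+1}\,dx,
\end{aligned}
$$

the second line by partial integration.

We have $\omega\le\min\{|t|^{1/2},f(\vartheta)N^{-1/2}\}$. If $t\to0$, this gives $\omega=o(\min\{1,\vartheta\})$. If $t\le-t_0$, then $\vartheta\ge N|t|/2$, so $\omega=o(\vartheta)$ and $2N/f(x)^2=o(1/|t|)$ for $x\ge\vartheta/2$. In both cases $H''(\vartheta+\omega z)\sim H''(\vartheta)$ for bounded $z$, and so

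$$H(\vartheta+\omega z)-H(\vartheta)\to-z^2/2.$$

By concavity this difference is at most $K-c|z|$. Dominated convergence shows that the domain of $H$ contributes $(1+o(1))\sqrt{2\pi}\,\omega\vartheta e^{H(\vartheta)}$ to the last integral.

If $t>0$, the interval $(k\pi,(k+1)\pi)$ contributes at most $(k+1)\pi e^{-2k^2\pi^2/t}\int_0^\pi e^H$ in absolute value. The sum over $k\ge1$ is negligible, because $\vartheta\ge c\sqrt t$. As $b(t)\sim e^{t/8}$, we obtain (2.4). ∎

**Lemma 2.2.** *(i) $\psi'=-\alpha$ and $\psi''>0$. Thus $\alpha$ decreases from $1/2$ to $0$.*

*(ii) If $nt$ is bounded, then $\Phi_n''(t)\sim N^3\psi''(Nt)$. If $n|t|\to\infty$ and $ne^{-|t|}\to\infty$, then $\Phi_n''(t)\sim n/(4\sinh^2(t/2))$.*

*(iii) For large $n$ and $1\le m\le\binom n2$, the equation $-\Phi_n'(t)=m$ has a unique root $t=t(n,m)$. It satisfies*

$$
\alpha(Nt)=m/n^2+O(1/n),\qquad\text{and}\qquad \min\Big\{m,\binom n2-m\Big\}=\frac n{e^{|t|}-1}+O(1)\ \text{ if }|t|\ge1.
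$$

*Proof.* (i) The value $\psi$ is the critical value of $\log(2\sin^2\theta/\lambda)+1-2\theta^2/\lambda$ as a function of $\theta$. Hence $\psi'=-1/\lambda+2\theta^2/\lambda^2=-\alpha$. Differentiating again,

$$
\psi''=\frac{\cos\theta}{4\theta\sin^3\theta}\cdot\frac{\theta^{-1}\tan\theta+\theta^{-2}\sin^2\theta-2}{\theta^{-1}\tan\theta+\cos^{-2}\theta},\qquad\psi''(0)=\frac1{45}.
$$

Positivity of the second numerator is Wilker's inequality. By the inequality of the means it follows from $(\sin\theta/\theta)^3>\cos\theta$. This holds for real and imaginary $\theta\neq0$, because the derivative of $\sin\theta\cos^{-1/3}\theta$ is $\frac23\cos^{2/3}\theta+\frac13\cos^{-4/3}\theta>1$.

(ii) By (i),

$$
-\Phi_n'(t)=N^2\alpha(Nt)+n\Big(\frac1{e^t-1}-\frac1t\Big)=\frac n{e^t-1}+\frac1{2t}-\frac{N^2}2\cot^2\theta.\tag{2.6}
$$

The first expression gives $\Phi_n''=N^3\psi''(Nt)+O(n)$. The derivative of $\cot^2\theta$ in $\lambda$ is $O(|\lambda|^{-3})$ for $|\lambda|\ge1$. So the second expression gives

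$$
\Phi_n''(t)=\frac n{4\sinh^2(t/2)}+\frac1{2t^2}+O(|t|^{-3})\qquad(N|t|\ge1).
$$

(iii) These two estimates show that $\Phi_n''>0$ everywhere when $n$ is large. By (2.6), $-\Phi_n'$ decreases from $\binom n2+\frac18$ to $0$. The stated relations are read off from the two expressions in (2.6). ∎

## 3. The crossing polynomial of connected diagrams

In this section $0<q<1$. Let $T(z)=\sum_{n\ge0}T_n(q)z^n$, which converges for $|z|\le(1-q)/4$ by (2.1). Introduce the entire function

$$g(w)=\sum_{j\ge0}(-1)^jq^{J(j)}w^{2j+1}.$$

Touchard's generating function and the decomposition at the component of point $1$ (see [2]) give

$$
T\Big(\frac{1-q}{(w+1/w)^2}\Big)=(w+1/w)\,g(w)\quad(0<w<1),\qquad T(z)=1+\sum_{n\ge1}C_n(q)\big(zT(z)^2\big)^n.\tag{3.1}
$$

Consequently, for small $w$,

$$
F(g(w))=w+\frac1w,\qquad\text{where}\quad F(u):=\frac1u+\sum_{n\ge1}(1-q)^nC_n(q)u^{2n-1}.\tag{3.2}
$$

The second identity in (3.1) says that $C_n(q)$ is the free cumulant of order $2n$ of the $q$-Gaussian law. By [4, Theorem 1], this law is freely infinitely divisible for $q\in[0,1]$. For a compactly supported freely infinitely divisible law, the free cumulants of orders $2,3,\dots$ are the moments of orders $0,1,\dots$ of a finite measure with compact support [15, Theorem 13.16]. So there is a compactly supported probability measure $\rho$ on $[0,\infty)$ such that

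$$
(1-q)^{n-1}C_n(q)=\int x^{n-1}\,d\rho(x),\qquad F(u)=\frac1u+(1-q)\int\frac{u\,d\rho(x)}{1-xu^2}.\tag{3.3}
$$

In particular, $F$ extends analytically to the upper half-plane.

**Lemma 3.1.** *The function $g'$ has a smallest positive zero $w_0$. It satisfies $w_0>1$ and $g''(w_0)<0$. The series in (3.2) has radius of convergence $g_0:=g(w_0)$.*

*Proof.* We have $g'>0$ on $[0,1)$ by (3.1), and $g'(1)=\Pi(q)^3>0$ by (2.3). The identity $g(w)=w-q^{1/2}w^2g(q^{1/2}w)$ shows that $g$ cannot increase on all of $(0,\infty)$. So $w_0$ exists and exceeds $1$.

Inverting $g$ in (3.2) continues $F$ analytically along $(0,g_0)$. Let $k\ge2$ be the order of the zero of $g-g_0$ at $w_0$. Since $w_0>1$,

$$
F'(u)\asymp(g_0-u)^{1/k-1},\qquad F''(u)\asymp(g_0-u)^{1/k-2}\qquad(u\uparrow g_0).\tag{3.4}
$$

By Pringsheim's theorem the radius of convergence is $g_0$.

To show that $k=2$, we prove a reversed inequality of tree-graph type (compare [3]). Take three connected diagrams $\mathcal D_1,\mathcal D_2,\mathcal D_3$, each with a marked point. Write $\mathcal D_i$ as a word $\mathsf a_i\mathsf w_i$ in which each chord appears twice and $\mathsf a_i$ is the first letter. With a new chord $\mathsf c$, form the cyclic word

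$$\mathsf c\,\mathsf a_3\mathsf a_2\mathsf a_1\,\mathsf c\,\mathsf w_1\mathsf w_2\mathsf w_3,$$

and number its points starting from the mark of $\mathcal D_1$. Chords from different $\mathcal D_i$ do not cross, and $\mathsf c$ crosses exactly $\mathsf a_1,\mathsf a_2,\mathsf a_3$. We get a connected diagram with three new crossings and two further marks.

This map is injective. Indeed, $\mathsf c$ is the only chord whose deletion puts the three marks in three different components. Also, $\mathsf a_3\mathsf a_2\mathsf a_1$ is the side of $\mathsf c$ on which these components occur in the order $3,2,1$. Hence

$$
(2n)^2C_n(q)\ge q^3\sum_{n_1+n_2+n_3=n-1}\ \prod_{i=1}^32n_iC_{n_i}(q).
$$

Multiplying by $((1-q)u^2)^n$ and summing gives $F''(u)\ge cF'(u)^3$ as $u\uparrow g_0$, with $c$ depending on $q$. By (3.4), $2-1/k\ge3-3/k$, so $k=2$. ∎

Put $h(t,v)=g(e^v)$ and $v_0=\log w_0$. Define the following functions of $t>0$:

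$$
\beta=-\frac{h_{vv}(t,v_0)}{g_0},\qquad\kappa=\frac{g_0\sinh v_0}{\sqrt\beta},\qquad\gamma=2\log(2g_0),\qquad\Gamma=\log4+\ell-\gamma.
$$

They are analytic, since $w_0$ is a simple zero of $g'$. Also $\beta,\kappa>0$, and $e^{-\Gamma}=(1-q)g_0^2$.

**Lemma 3.2.** *(i) The functions $\Gamma+t$ and $q\kappa$ are analytic in $q$ at $q=0$, and*

$$\Gamma=-t+\log\tfrac{27}4+\tfrac23q+O(q^2),\qquad q\kappa=\tfrac1{9\sqrt3}+O(q).$$

*(ii) The function $h$ extends to a $C^\infty$ function on $\{t\ge0,\ |v|<1\}$, holomorphic in $v$, with $h(0,v)=1/(2\cosh v)$. The function $\gamma$ is $C^\infty$ and strictly increasing on $[0,\infty)$, with $\gamma(0)=0$ and $\gamma'(0)=1/2$. As $t\to0$, $\kappa\sim\Pi(q)^3$.*

*Proof.* (i) The function

$$q^{1/2}g(q^{-1/2}w)=w-w^3+qw^5-q^3w^7+\cdots\tag{3.5}$$

is analytic at $q=0$. There its first positive critical point is $3^{-1/2}$, which is nondegenerate, with $\beta=3$. The critical value is $\frac2{3\sqrt3}(1+q/6+O(q^2))$. Both expansions follow.

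(ii) Let $\mathcal W$ run along two rays from $e^{-i\pi/4}\infty$ through $0$ to $e^{i\pi/4}\infty$. For $t>0$ and $|v|<1$, the residue theorem gives

$$h(t,v)=\frac1{4i}\int_{\mathcal W}\frac{e^{-t(z^2-1)/8+vz}}{\cos(\pi z/2)}\,dz.$$

To justify this, close the contour along $\operatorname{Re}z=2k$. For large integers $k$ the integrand is $O(e^{-(\pi-\sqrt8)k})$ on that segment.

On $\mathcal W$ we have $|e^{-tz^2/8}|=1$, and $e^{vz}/\cos(\pi z/2)$ decays exponentially because $\pi/\sqrt8>1$. So the integral is smooth up to $t=0$. Its value at $t=0$ is identified by letting $t\to0$ in the series for real $v<0$.

The function $h(0,\cdot)$ has a nondegenerate critical point at $0$. For small $t$ it continues smoothly to the unique critical point near $0$. That point is $v_0$, since $h_v>0$ on $(-\infty,0]$ for $t>0$. Thus $g_0\to1/2$ and $\beta\to1$ as $t\to0$.

The series gives $8h_t=h-h_{vv}$, whence $\gamma'=(1+\beta)/4$. Finally, $h_v(t,0)=\Pi(q)^3$ and $h_{vv}(0,0)=-1/2$. Hence $v_0\sim2\Pi(q)^3$ and $\kappa\sim\Pi(q)^3$. ∎

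By Lemma 3.1, $\rho$ is supported on $[0,g_0^{-2}]$. So (3.3) and Lemma 3.2(i) give

$$
C_{n+1}(q)\le e^{\Gamma(t)}C_n(q)\le K\,q\,C_n(q)\qquad(t\ge t_0),\tag{3.6}
$$

with $K=K(t_0)$.

**Lemma 3.3.** *(i) If $t\ge t_0$, then $C_n(q)\sim\pi^{-1/2}n^{-3/2}\kappa(t)\,e^{n\Gamma(t)}$.*

*(ii) If $t\to0$ and $nt\to\infty$, then $C_n(q)\sim e^{-n\gamma(t)}\,T_n(q)$.*

*Proof.* We first compute $\rho$ near the top of its support. By (3.5) and Lemma 3.2(ii), the functions $\zeta\mapsto h(t,v_0+\zeta)/g_0$ are holomorphic in a fixed disc and depend continuously on $q\in[0,1]$, endpoints included. Each has a nondegenerate critical point at $0$. So the constants in the following construction do not depend on $t$.

Let $Q(x,\varphi)=\varphi^{-1}\operatorname{Im}h(t,x+i\varphi)$. It is smooth and even in $\varphi$, and $Q(x,0)=h_v(t,x)$. By the implicit function theorem there is $\delta>0$ such that $Q_x<0$ on the square $|x-v_0|,|\varphi|\le\delta$, and the zeros of $Q$ in this square form a curve $x=\xi(\varphi)=v_0+O(\varphi^2)$. The function $u(\varphi)=h(t,\xi(\varphi)+i\varphi)$ is real and even, and

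$$
u(\varphi)=g_0\big(1+\tfrac12\beta\varphi^2+O(\varphi^4)\big),\qquad u'(\varphi)=g_0\beta\varphi\,\big(1+O(\varphi^2)\big).\tag{3.7}
$$

Take $\delta$ so small that $u'(\varphi)\ge g_0\beta\varphi/2$ on $[0,\delta]$.

In the region $0<\varphi<\delta$, $v_0-\delta<x<\xi(\varphi)$ we have $\operatorname{Im}h>0$. The identity $F(h(t,v))=2\cosh v$ holds near the real segment $(v_0-\delta,v_0)$, and therefore throughout this region. Since $u'>0$, the map $h$ is locally invertible at points of the curve with $\varphi>0$. So $F$ extends continuously from the upper half-plane to $(g_0,u(\delta))$, with

$$\operatorname{Im}F(u(\varphi)+i0)=2\sinh\xi(\varphi)\,\sin\varphi.$$

The measure $\rho$ has no atom at $g_0^{-2}$, because $F(u)$ is bounded as $u\uparrow g_0$. By Stieltjes inversion, $(1-q)\rho$ has density $\pi^{-1}u\operatorname{Im}F(u+i0)$ at $u^{-2}$ for $g_0<u<u(\delta)$. Hence

$$
(1-q)^nC_n(q)=\frac4\pi\int_0^\delta\sinh\xi(\varphi)\,\sin\varphi\;\frac{u'(\varphi)}{u(\varphi)^{2n}}\,d\varphi+R_n,\tag{3.8}
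$$

where $0\le R_n\le u(\delta)^{2-2n}=O(g_0^{2-2n}e^{-cn})$.

(i) For $t\ge t_0$ we have $v_0\ge c$ and $g_0=O(\sinh v_0)$. By (3.7) and Laplace's method, the first term in (3.8) is asymptotic to

$$
\frac4\pi\,\beta\,g_0^{1-2n}\sinh v_0\int_0^\infty\varphi^2e^{-n\beta\varphi^2}d\varphi=\frac{\kappa\,g_0^{-2n}}{\sqrt\pi\,n^{3/2}},
$$

and $R_n$ is negligible.

(ii) We compare (3.8) with an integral for $T_n(q)$. By the triple product identity, for $0<\varphi\le\pi/2$,

$$
S(\varphi):=\operatorname{Im}h(t,i\varphi)=\sum_{j\ge0}(-1)^jq^{J(j)}\sin(2j+1)\varphi=\Pi(q)\sin\varphi\prod_{j\ge1}|1-q^je^{2i\varphi}|^2>0.
$$

Termwise integration and (2.2) give

$$M_n:=4^{-n}(1-q)^nT_n(q)=\frac4\pi\int_0^{\pi/2}S(\varphi)\sin\varphi\,\cos^{2n}\varphi\,d\varphi.$$

We need two estimates, uniform for $0<\varphi\le\delta$ as $t\to0$:

$$
\sinh\xi(\varphi)\,u'(\varphi)\sim S(\varphi),\qquad u(\varphi)=\frac{g_0}{\cos\varphi}\,e^{O(t\varphi^2)}.\tag{3.9}
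$$

At $t=0$ we have $\xi\equiv0$ and $u=1/(2\cos\varphi)$. There the Cauchy–Riemann equations give $-Q_x(0,\varphi)=u'(\varphi)/\varphi$, which is bounded away from $0$. For small $t>0$, the mean value theorem gives

$$S(\varphi)/\varphi=Q(0,\varphi)=-\xi(\varphi)\,Q_x(x^*,\varphi)$$

with $x^*$ between $0$ and $\xi(\varphi)$. The first estimate follows by continuity in $t$. The second holds because $\log(u\cos\varphi/g_0)$ is smooth in $(t,\varphi)$, even in $\varphi$, and zero when $t=0$ or $\varphi=0$.

By (3.9), $(g_0/u)^{2n}$ lies between $\cos^{2(n+k)}\varphi$ and $\cos^{2(n-k)}\varphi$, where $k=\lceil Knt\rceil=o(n)$. Since $M_0=1$, the range $\varphi>\delta$ contributes $O(e^{-cn})$ to $M_{n\pm k}$. Therefore

$$
(1-o(1))M_{n+k}-O(e^{-cn})\le g_0^{2n}(1-q)^nC_n(q)\le(1+o(1))M_{n-k}+O(e^{-cn}).
$$

By (2.4), $M_n\sim\pi(2/\lambda)^{3/2}e^{H(\vartheta)}$ with $\lambda=Nt$, and this is $e^{-o(n)}$ by (2.5). For fixed $t$, the derivative of the maximum $H(\vartheta)$ in $N$ is $2\log\sin\theta=O(\lambda^{-2})$. As $k=O(\lambda)$, we get $M_{n\pm k}\sim M_n$. Thus $C_n(q)\sim(2g_0)^{-2n}T_n(q)$. ∎

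## 4. Bounds for the characteristic function

In the *unrestricted model*, $t$ is real and a diagram has probability $q^X/T_n(q)$. In the *connected model*, $t>0$ and a connected diagram has probability $q^X/C_n(q)$. Put

$$L=\min\{n,\,1+1/|t|\},\qquad s=L\,(ne^{-|t|})^{1/2}.$$

We will see that $s$ is the scale of the fluctuations of $X$. In the forest encoding, say that $v$ *covers* the first $x_v$ edges on its path to the root.

**Lemma 4.1.** *A diagram is connected if and only if its forest is a single tree and every edge is covered.*

*Proof.* Call a set of points *closed* if it is a union of chords. A diagram is disconnected exactly when some nonempty proper interval of $[2n]$ is closed. The steps in a closed interval form a Dyck path, and its first excursion is again closed. So it suffices to test the intervals $U_v$ running from the up step of a vertex $v$ to its down step.

The interval $U_v$ is closed exactly when none of the $d(v)$ chords open at its start ends in it. This means that $x_w\le d(w)-d(v)$ for all $w$ in the subtree of $v$. If $v$ is not a root, this says that the edge above $v$ is uncovered. If $v$ is a root, then $U_v$ is closed, and it is proper unless the forest is a single tree. ∎

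**Lemma 4.2.** *There are absolute constants $c,K>0$ such that, in both models and for $|u|\le\pi$,*

$$\big|\mathrm E\,e^{iuX}\big|\le\exp\big(-c\,s^2\min\{u^2,L^{-2}\}\big)+Ke^{-cn}.$$

*Proof.* Call a random variable *$\varepsilon$-free* if, after a translation, its law is $p_j\propto q^j$ on $\{0,\dots,r\}$ for an integer $r\ge\varepsilon L$. Its characteristic function $\phi$ satisfies

$$
1-|\phi(u)|^2=\sum_{j,k}p_jp_k\big(1-\cos(j-k)u\big)\ge c_\varepsilon\,e^{-|t|}\min\{1,L^2u^2\}.\tag{4.1}
$$

To see this, assume by reflection that $t\ge0$. If $t\ge1$, use $p_0p_1\ge ce^{-t}$. If $t<1$, put $R=\min\{r,\lfloor1/t\rfloor\}\ge c_\varepsilon L$. Then $p_j\ge c/R$ for $j\le R$, and (4.1) follows from the standard bound for the uniform law on $\{0,\dots,R\}$.

It therefore suffices to find an absolute $\varepsilon>0$ and a conditioning with the following property. Outside an event of probability $O(e^{-cn})$, the variable $X$ is conditionally the sum of at least $\varepsilon n$ independent $\varepsilon$-free variables and a term independent of them. We may assume that $n$ is large. There are four cases, and $\varepsilon$ is chosen separately in each. The constant $L_0$ is fixed in the second.

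**Case 1: $t\le0$.** Given the forest, the labels are independent. So it is enough to have $\varepsilon n$ vertices of depth at least $\varepsilon n$. If this fails, then $X\le2\varepsilon n^2$. That event is no more likely at $t\le0$ than at $t=0$. At $t=0$ its probability is at most

$$\frac{4^n}{n!}\binom{n+\lfloor2\varepsilon n^2\rfloor}{n}\le\big(4e^2(2\varepsilon+1/n)\big)^n,$$

which is exponentially small for small $\varepsilon$.

**Case 2: $t>0$ and $L\ge L_0$, in either model.** Join the roots to an auxiliary vertex, so that all distances are defined. List the $n$ vertices in depth-first order and split the list into consecutive pairs. The distances within the pairs sum to at most $2n$. So at least $n/4$ pairs are *close*, that is, at distance at most $8$. Call a close pair *good* if its members can be named $v,v'$ so that

$$x_v\ge\varepsilon L+16,\qquad 8\le x_{v'}\le x_v-8.$$

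Every value of $x_{v'}$ in this range is admissible, since $d(v')\ge d(v)-8$. For every such value, the path covered by $v'$ reaches the nearest common ancestor of $v$ and $v'$, and ends no nearer the root than the path covered by $v$. So the union of the two paths does not depend on $x_{v'}$. By Lemma 4.1, neither does connectedness.

Condition on the forest, on the ordered good pairs $(v,v')$, and on all labels except their $x_{v'}$. The remaining labels are then independent and $\varepsilon$-free.

It remains to show that there are many good pairs. The total weight $\sum q^x$ of one label is at most $L$. In a close pair that is not good, one label is below $8$, or the labels differ by less than $8$, or both are below $\varepsilon L+16$. The weight of these choices is at most $(\varepsilon L+48)L$, which is at most $2\varepsilon L^2$ if $L\ge L_0:=48/\varepsilon$. So the labeled forests with fewer than $n/8$ good pairs have total weight at most $8^nL^n(2\varepsilon)^{n/8}$.

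On the other hand, a path whose non-root vertices have positive labels encodes a connected diagram. As $t\le1$ here,

$$T_n(q)\ge C_n(q)\ge\prod_{j=1}^{n-1}(q+\dots+q^j)\ge\prod_{j=1}^{n-1}\frac{jL}{3en}\ge(cL)^n$$

with an absolute $c$. For small $\varepsilon$ the ratio of the two weights is exponentially small.

**Case 3: $t>0$ and $L<L_0$, in the unrestricted model.** Given the forest, the label of each non-root vertex is $L_0^{-1}$-free. A forest is determined by the positions of the up steps of its non-root vertices. So the forests with at most $\varepsilon n$ such vertices have weight at most $\sum_{j\le\varepsilon n}\binom{2n}jL_0^j$. This is at most $2^n$ for small $\varepsilon$, whereas $T_n(q)\ge\mathrm{Cat}_n$.

**Case 4: $L<L_0$, in the connected model.** Here $t>1/L_0$. We use a pattern argument in the manner of Kesten [13]. A *switch* is an interval of five points whose first two points are matched to its last two. It reads $\mathsf{bcacb}$ or $\mathsf{bcabc}$. Changing one form to the other preserves connectedness and changes $X$ by one.

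In a connected diagram with at least four chords, switches are disjoint. Indeed, two switches shifted by $2$, $3$ or $4$ would share a point that both opens and closes a chord. Two switches shifted by $1$ would form a closed interval of six points. Hence, given the positions of the switches and all other chords, their forms contribute independent $L_0^{-1}$-free variables.

Let $k=\lceil\varepsilon n\rceil$, and let $Z$ be the weight of the connected diagrams with fewer than $k$ switches. In such a diagram choose $k$ points, and replace each chosen letter $\mathsf a$ by $\mathsf{bcacb}$, with new chords $\mathsf b,\mathsf c$. The result is connected and has $2k$ more chords and $2k$ more crossings. By disjointness it has at most $2k$ switches, so it arises in at most $4^k$ ways. Using (3.6),

$$Z\binom{2n}kq^{2k}\le4^kC_{n+2k}(q)\le(2Kq)^{2k}C_n(q).$$

Thus $Z/C_n(q)\le(2K^2k/n)^k\le e^{-k}$ for small $\varepsilon$. ∎

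Suppose that $ne^{-|t|}\to\infty$. The bound of Lemma 4.2 is then $o(1/s)$ for $|u|\ge1/L$. This holds because $s\le n^{3/2}$ always, and $s^2\le4ne^{-|t|}$ when $|t|\ge1$. Fourier inversion gives

$$\max_j\mathrm P(X=j)=O(1/s).\tag{4.2}$$

**Lemma 4.3.** *Suppose that $ne^{-|t|}\to\infty$, and consider one of these situations:*

*(a) the unrestricted model, with $\Xi=\Phi_n$;*

*(b) the connected model with $t\ge t_0$, and $\Xi=n\Gamma$;*

*(c) the connected model with $t\to0$ and $nt\to\infty$, and $\Xi=\Phi_n-n\gamma$.*

*Then $\Xi''(t)\asymp s^2$ and, uniformly in $j$,*

$$\sqrt{2\pi\Xi''(t)}\;\mathrm P(X=j)=\exp\Big(-\frac{(j+\Xi'(t))^2}{2\,\Xi''(t)}\Big)+o(1).$$

*Proof.* Let $t'=t+O(1/s)$. Since $1/s=o(1/L)$, we have $t'-t\to0$ and $N|t'-t|=o(1+N|t|)$. So the prefactors $a(Nt)$, $b(t)$ and $\kappa(t)$, where they occur in Lemmas 2.1 and 3.3, change by a factor $1+o(1)$ when $t$ is replaced by $t'$.

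By Lemmas 2.2(ii) and 3.2, $\Xi''(t)=O(s^2)$ and $\Xi''(t')=\Xi''(t)+o(s^2)$. Assume that $\Xi''(t)/s^2\to\nu$, and put $X^*=(X+\Xi'(t))/s$. Applying Lemma 2.1 or Lemma 3.3 at $t$ and at $t-z/s$, we get

$$\log\mathrm E\,e^{zX^*}=\Xi(t-z/s)-\Xi(t)+z\,\Xi'(t)/s+o(1)\to\nu z^2/2$$

for every real $z$. By Curtiss's theorem [9], $\mathrm E\,e^{iuX^*}\to e^{-\nu u^2/2}$.

Lemma 4.2 gives $|\mathrm E\,e^{iuX^*}|\le e^{-cu^2}+o(1/s)$ uniformly for $|u|\le\pi s$. Hence $\nu\ge2c$, and we may pass to the limit in the Fourier inversion formula. ∎

## 5. Counting diagrams with a given number of crossings

**Theorem 5.1.** *Suppose that $m\to\infty$ and $\binom n2-m\to\infty$. Let $t=t(n,m)$ be the root of $-\Phi_n'(t)=m$. Then*

$$T_{n,m}\sim(2n-1)!!\;\frac{a(Nt)\,b(t)}{\sqrt{2\pi\Phi_n''(t)}}\;e^{\Phi_n(t)+mt}.$$

*Proof.* By Lemma 2.2(iii), $ne^{-|t|}\to\infty$. Write $T_{n,m}=e^{mt}\,T_n(q)\,\mathrm P(X=m)$, and apply Lemmas 2.1 and 4.3(a). ∎

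**Remark.** Bounded $m$ is covered by (1.1). At the other end, expanding (2.2) in powers of $1/q$ gives $T_{n,\binom n2-k}=\binom{n+k-1}k$ for $0\le k<n$.

From now on, $y=m/n$ and $\tau_0=\log(1+1/y)$. Thus $\tau_0$ minimizes $yt+\ell(t)$, and $e^{-\tau_0}=m/(m+n)$. For $m\to\infty$, Stirling's formula gives

$$\binom{n+m-1}{n-1}\sim\frac{e^{m\tau_0+n\ell(\tau_0)}}{\sqrt{2\pi ny(1+y)}}.\tag{5.1}$$

**Corollary 5.2.** *(i) If $m=o(n^{5/3})$, then*

$$T_{n,m}\sim\mathrm{Cat}_n\binom{n+m-1}{n-1}\,\Pi\Big(\frac m{m+n}\Big)^3\exp\Big(-\frac{\pi^2(\pi^2-8)}8\cdot\frac{m^2}{n^3}\Big).$$

*(ii) If $m/n^2$ stays in a compact subset of $(0,1/2)$, and $\lambda$ is defined by $\alpha(\lambda)=m/n^2$, then*

$$\frac{T_{n,m}}{(2n-1)!!}\sim\frac{e^{\lambda/2}\cos\theta}{\sqrt{\pi n^3(1+\Lambda)\psi''(\lambda)}}\,\Big(\frac{\sin2\theta}{2\theta}\,e^{2-2\theta\cot\theta}\Big)^n.$$

*Proof.* (i) By (1.1) we may assume that $y\to\infty$. Then $t=t(n,m)\sim\tau_0$, and $\lambda=Nt$ satisfies $n\lambda^{-3}\to0$. By (2.6),

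$$\Delta:=\tau_0-t=\frac{\pi^2}{2n}(1+\eta),\qquad\eta=O(t+1/\lambda).$$

Divide $T_{n,m}$ by the right side of (1.1). By Theorem 5.1, (2.3)–(2.5) and (5.1), the logarithm of the ratio is

$$
\begin{aligned}
&\Big[mt+n\ell(t)-\frac{\pi^2}{2t}+\frac{\pi^2}{nt^2}\Big]-\Big[m\tau_0+n\ell(\tau_0)-\frac{\pi^2}{2\tau_0}\Big]+o(1)\\
&\qquad=\frac{n\Delta^2-\pi^2\Delta}{2\tau_0^2}+\frac{\pi^2}{n\tau_0^2}+o(1)=\frac{8\pi^2-\pi^4(1-\eta^2)}{8n\tau_0^2}+o(1).
\end{aligned}
$$

Finally, $\eta^2/(n\tau_0^2)\to0$ and $1/(n\tau_0^2)=m^2/n^3+o(1)$.

(ii) Apply Lemmas 2.1 and 4.3(a) at $t=\lambda/n$. Here $m+\Phi_n'(t)=O(n)=o(s)$. Since

$$\psi+\lambda\psi'=-\log\Lambda,\tag{5.2}$$

we have $\Phi_n(t)=\lambda/2+n\psi(\lambda)-\frac12\log\Lambda+o(1)$. Substituting gives the formula. ∎

We turn to connected diagrams. Lemma 4.3(b) with fixed $t$ shows that $\Gamma''(t)>0$ for all $t>0$. By Lemma 3.2, $-\Gamma'$ decreases from $\infty$ to $1$. So for $y>1$ there is a unique $\tau=\tau(y)$ with

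$$y=-\Gamma'(\tau)=\frac1{e^\tau-1}+\frac{1+\beta(\tau)}4.\tag{5.3}$$

**Theorem 5.3.** *(i) If $m-n\to\infty$ and $m=O(n)$, then*

$$C_{n,m}\sim\frac{\kappa(\tau)}{\pi n^2\sqrt{2\Gamma''(\tau)}}\,e^{n\Gamma(\tau)+m\tau}.$$

*(ii) If $0\le k=o(\sqrt n)$, then*

$$C_{n,n-1+k}\sim\frac1{2n-1}\binom{3n-3}{n-1}\frac{(2n/3)^k}{k!}.$$

*Proof.* (i) Here $\tau$ is bounded away from $0$. By Lemma 3.2(i), $y-1\asymp e^{-\tau}$, so $ne^{-\tau}\to\infty$. Apply Lemmas 3.3(i) and 4.3(b) at $t=\tau$.

(ii) Let $D_n=(27/4)^n/(9\sqrt{3\pi}\,n^{3/2})$, so that $D_n\sim\frac1{2n-1}\binom{3n-3}{n-1}$. For fixed $x>0$, Lemmas 3.2(i) and 3.3(i) with $q=x/n$ give

$$D_n^{-1}\sum_kC_{n,n-1+k}(x/n)^k\to e^{2x/3}.$$

The coefficients are nonnegative, so by Vitali's theorem each of them converges. This settles bounded $k$.

If $k\to\infty$, put $j=k-1=m-n$. Then $e^{-\tau}=\frac{3j}{2n}(1+O(j/n))$, and

$$
n\Gamma(\tau)+m\tau=n\log\tfrac{27}4+j\log\tfrac{2en}{3j}+o(1),\qquad n\Gamma''(\tau)\sim j,\qquad\kappa(\tau)\sim\tfrac1{9\sqrt3}\cdot\tfrac{2n}{3j}.
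$$

Now use (i) and Stirling's formula. ∎

## 6. Connectedness and the second largest component

In this section the diagram is uniformly random among those with $n$ chords and $m$ crossings. For $0<x<1/2$, put $\Lambda^*(x)=\Lambda(\alpha^{-1}(x))$. This function decreases from $\Lambda^*(0):=\infty$ to $\Lambda^*(1/2):=0$. As $\lambda\to\infty$, we have $1/(2\alpha)=\lambda/2+\pi^2/4+o(1)$ and $\Lambda=\lambda/2+o(1)$. Hence

$$B(x):=\Lambda^*(x)-\frac1{2x}+\frac{\pi^2}4\to0\qquad(x\to0).\tag{6.1}$$

An *arc* is a set of cyclically consecutive points. Let $W_j$ be the number of closed arcs with $j$ chords. The diagram is connected exactly when $W_j=0$ for $1\le j\le n/2$. Let $Y_k$ be the number of components with $k$ chords whose points form an arc, so that $Y_1=W_1$. We write $(Y)_r$ for the falling factorial.

**Lemma 6.1.** *Suppose that $m/n\to\infty$ and $m/n^2\to x\in[0,1/2]$.*

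*(i) If $x=1/2$, then whp the diagram is connected.*

*(ii) If $x<1/2$, put $p=\Lambda^*(m/n^2)/(2n)$. For fixed $r\ge1$ and $k'\ge k\ge1$,*

$$\mathrm E\,(Y_k)_r\sim\big(2n\,C_k(1)\,p^k\big)^r,\qquad\sum_{k\le j\le n/2}\mathrm E\,W_j=O\big(np^k+n^2p^{k'}\big).$$

*Proof.* A disconnected diagram has at most $\binom{n-1}2$ crossings, so we may assume that $m\le\binom{n-1}2$. Then $t=t(n,m)$ is bounded, by Lemma 2.2(iii).

A given arc of $2j$ points is closed in exactly $\sum_iT_{j,i}T_{n-j,m-i}$ diagrams. For $j\le n/2$, (4.2) gives $T_{n-j,m-i}\le Kq^{i-m}T_{n-j}(q)/s$. Lemma 4.3(a) gives $T_{n,m}\ge cq^{-m}T_n(q)/s$. Hence

$$\mathrm E\,W_j\le Kn\,\frac{T_j(q)\,T_{n-j}(q)}{T_n(q)}\qquad(1\le j\le n/2).\tag{6.2}$$

The right side is nonincreasing in $j$. Indeed, let $\mathcal J$ be the symmetric tridiagonal matrix with zero diagonal and $\mathcal J_{i,i+1}=(1+q+\dots+q^i)^{1/2}$ for $i\ge0$. By (2.1), $T_j(q)=\|\mathcal J^je_0\|^2$. The Cauchy–Schwarz inequality shows that $T_j(q)$ is log-convex in $j$.

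By Lemma 2.1 and (5.2), for some $\lambda'$ between $(N-1)t$ and $Nt$,

$$\frac{T_{n-1}(q)}{T_n(q)}\sim\frac{1-e^{-t}}t\cdot\frac{\Lambda(\lambda')}{2n}.\tag{6.3}$$

(i) Here $Nt\to-\infty$, so $T_{n-j}(q)/T_n(q)=o(n^{-j})$ for fixed $j\ge1$. Use (6.2) for $j=1$, and bound all other terms by the one with $j=2$. This gives $\sum_{j\le n/2}\mathrm E\,W_j\to0$.

(ii) Here $t\to0$, $Nt$ is bounded below, and $\Lambda(Nt)\sim2np$. So (6.3) gives $T_{n-j}(q)/T_n(q)\sim p^j$ for fixed $j$. In (6.2), bound the terms with $k\le j<k'$ by the one with $j=k$, and the rest by the one with $j=k'$. This proves the second claim.

For $\lambda$ bounded below, $2\alpha+\lambda\alpha'=O(1/(1+|\lambda|))$. By (2.6), it follows that $\Phi_{n-j}'(t)-\Phi_n'(t)=O(L)=o(s)$ for fixed $j$. Also $\Phi_{n-j}''(t)\sim\Phi_n''(t)$. Lemma 4.3(a) now yields $T_{n-j,m-i}/T_{n,m}\sim p^j$ for fixed $i,j$.

There are $(1+o(1))(2n)^r$ ordered $r$-tuples of disjoint arcs of $2k$ points. Each arc can carry a connected diagram in $C_k(1)$ ways, using a bounded number of crossings. The other points carry an arbitrary diagram with the remaining crossings. The first claim follows. ∎

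For $y>1$, with $\tau$ as in (5.3), define

$$
I(y)=\big[y\tau_0+\ell(\tau_0)\big]-\big[y\tau+\ell(\tau)-\gamma(\tau)\big],\qquad A(y)=\frac{\kappa(\tau)}{\Pi(e^{-\tau_0})^3}\sqrt{\frac{y(1+y)}{\Gamma''(\tau)}}.
$$

Each bracket is the minimum of the corresponding function of $t$, so $\gamma(\tau_0)\le I(y)\le\gamma(\tau)$. As $y\to\infty$, we have $1/\tau_0=y+\frac12+o(1)$, while (5.3) gives $1/\tau=y+o(1)$. By Lemma 3.2(ii) and (2.3),

$$I(y)=\frac1{2y}+O(y^{-2}),\qquad A(y)\to e^{\pi^2/4}\qquad(y\to\infty).\tag{6.4}$$

**Theorem 6.2.** *If $m-n\to\infty$ and $m\le\binom n2$, then*

$$\frac{C_{n,m}}{T_{n,m}}\sim A\Big(\frac mn\Big)\exp\Big[-nI\Big(\frac mn\Big)-B\Big(\frac m{n^2}\Big)\Big].$$

*Proof.* **Case $m=O(n)$.** Divide the formula of Theorem 5.3(i) by (1.1), and use (5.1) and (6.1).

**Case $n\ll m\ll n^2$.** Put $D(t)=\Phi_n(t)-n\ell(t)$. For $r,r'\in[0,1]$, let

$$G_{r,r'}(t)=mt+n\ell(t)+rD(t)-r'n\gamma(t),\qquad\frac n{2m}\le t\le\frac{2n}m.$$

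On this interval, (2.6) gives $D'\sim\pi^2/(2t^2)$ and $D''=O(t^{-3})$. Hence, uniformly,

$$G_{r,r'}'=m-(1+o(1))\,n/t,\qquad G_{r,r'}''\sim n/t^2.$$

So $G_{r,r'}$ has a unique minimum $G^*(r,r')$, attained at a point $t_{r,r'}\sim n/m$.

Apply Lemma 4.3(a) at $t_{1,0}$ and Lemma 4.3(c) at $t_{1,1}$, together with Lemmas 2.1 and 3.3(ii). The prefactors and the variances at these two points are asymptotically equal. Therefore

$$C_{n,m}/T_{n,m}\sim\exp\big[G^*(1,1)-G^*(1,0)\big].$$

By definition, $G^*(0,1)-G^*(0,0)=-nI(y)$. Implicit differentiation gives, uniformly on the unit square,

$$\frac{\partial^2G^*}{\partial r\,\partial r'}=\frac{nD'\gamma'}{G_{r,r'}''}\bigg|_{t=t_{r,r'}}\to\frac{\pi^2}4.$$

Integrating over the square, we get $C_{n,m}/T_{n,m}\sim\exp(\pi^2/4-nI(y))$. By (6.1) and (6.4), this is the claim.

**Case $m/n^2\to x\in(0,1/2]$.** By (6.4), the claim is that $C_{n,m}/T_{n,m}\to e^{-\Lambda^*(x)}$. For $x=1/2$ this is Lemma 6.1(i). For $x<1/2$ we have $2np\to\Lambda^*(x)$. Lemma 6.1(ii) with $k=2$ and $k'=3$ shows that whp $W_j=0$ for $2\le j\le n/2$. With $k=1$ it shows that $W_1$ converges in distribution to a Poisson variable with mean $\Lambda^*(x)$. ∎

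**Corollary 6.3.** *If $m/n^2\to x\in[0,1/2]$, then the probability that the diagram is connected tends to $e^{-\Lambda^*(x)}$. If $n^{3/2}\ll m\ll n^2$, this probability is asymptotic to $\exp(\pi^2/4-n^2/(2m))$.*

*Proof.* For $m/n\to\infty$, use Theorem 6.2, (6.1) and (6.4). If $m=O(n)$ and $m-n\to\infty$, then $I(y)\ge\gamma(\tau_0)\ge c$, and $A(y)=O(n^{3/2})$ by Lemma 3.2(i). So the probability tends to $0$. If $m-n$ is bounded above, the same follows from Theorem 5.3(ii) and (1.1), since $C_{n,m}=0$ for $m<n-1$. ∎

**Remark.** In $G(n,m)$, about $\frac12n\log n$ edges make the graph connected whp. A chord diagram is connected whp only when almost all pairs of chords cross.

**Theorem 6.4.** *Fix $k\ge2$. Suppose that $m/n\to\infty$ and $m/n^{1+1/k}\to z\in[0,\infty]$. Then*

$$\mathrm P(\text{at least two components have }k\text{ or more chords})\to1-\exp\Big(-\frac{2\,C_k(1)}{(4z)^k}\Big),$$

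*where the limit is $1$ for $z=0$ and $0$ for $z=\infty$. Consequently, for $m/n\to\infty$, the size of the second largest component is bounded in probability if and only if $\liminf\log m/\log n>1$.*

*Proof.* By Lemma 6.1(i), we may assume that $\lim m/n^2<1/2$. Then $p=O(n/m)$, and $p\sim n/(4m)$ if $m=o(n^2)$.

If $z=0$, then $\mathrm E\,Y_k\to\infty$ and $\mathrm E\,(Y_k)_2\sim(\mathrm E\,Y_k)^2$. By Chebyshev's inequality, $Y_k\ge2$ whp.

Any two components are separated by a closed arc, because one lies in a single gap of the other. Passing to the complement if necessary, we may assume that this arc has at most $n/2$ chords. If $z=\infty$, Lemma 6.1(ii) with $k'=2k+1$ shows that whp $W_j=0$ for $k\le j\le n/2$. So the limit is $0$.

Let $0<z<\infty$. By Lemma 6.1(ii), $Y_k$ is asymptotically Poisson with mean $2C_k(1)/(4z)^k$, and whp $W_j=0$ for $k<j\le n/2$. Assume the latter event. If two components have $k$ or more chords, then the separating arc has exactly $k$ chords, and so $Y_k\ge1$.

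For the converse, it suffices to find a component with more than $k$ chords. Suppose that there is none, and take a shortest closed interval of $[2n]$ with more than $k$ chords. The component of its first point cuts the rest of it into at most $2k$ shorter closed intervals. So it has at most $k+2k^2\le n/2$ chords, a contradiction. ∎

## 7. Concluding remarks

Our formulas determine $T_{n,m}$ and $C_{n,m}$ up to a factor $1+o(1)$ for every $m$, but we have not estimated the error. A uniform expansion with further terms might decide whether $T_{n,m}$ is log-concave in $m$ for all large $n$.

We used the free infinite divisibility of the $q$-Gaussian law only through (3.3), which says that $C_1(q),C_2(q),\dots$ is a Stieltjes moment sequence. It would be interesting to derive this directly from the covered trees of Lemma 4.1.

One can also ask for an analogue of Theorem 6.2 for diagrams whose intersection graph is $2$-connected. The changes made in Lemma 4.2 were designed to preserve connectedness only, so a different family of changes would be needed.
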